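\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Covariant Currents and the Localization Problem of Gravitational Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the ADM energy is the integral of a local, generally covariant density. If the metric differs from a boosted Schwarzschild metric by $o(1/r)$, it is: an explicit conserved vector current, built from the Weyl tensor and one timelike vector field, has the correct charge. If only the usual $O(1/r)$ fall-off is known, it is not, even for weak vacuum fields. The second result needs no assumption of smoothness, continuity, finite order or sign, and it allows the density to depend on the whole geometry within a fixed finite distance. Thus Noether's currents in general relativity are vector fields, but none of them localizes the energy of all isolated systems.
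\end{abstract}

\section{Introduction}

The energy-momentum complexes of Einstein and of Landau and Lifshitz give the correct total energy of an isolated system in general relativity (GR), but their densities depend on the coordinates. Wu \cite{Wu} proved that the Noether current belonging to a fixed vector field $\xi$ is a true vector field, and concluded that there is no real difficulty in localizing gravitational energy. In vacuum this current is Komar's \cite{Komar}. Iyer and Wald \cite{IW} constructed such currents for every generally covariant Lagrangian. Covariance, however, says nothing about the value of the charge. For the static Killing field of the Schwarzschild metric, the Noether charge is only half of the mass.

The standard expressions which do give the ADM energy use more than $g$ and $\xi$: coordinates or a reference geometry \cite{CNC,Pitts}, or an asymptotic position vector \cite{AH,Herzlich}. Several theorems suggest that this is unavoidable. Anderson and Torre \cite{AT,Torre97} showed that, apart from topological ones, the local conserved currents of the vacuum equations come from superpotentials, and Torre \cite{Torre93} excluded local observables in closed universes. This does not exclude the ADM energy, which is itself a surface charge. Curiel \cite{Curiel} excluded a gravitational stress-energy tensor under certain natural conditions, and Hobson, Barker and Lasenby \cite{HBL} excluded a class of polynomial gauge-invariant tensors in the linearized theory. All of these theorems concern smooth functions of finitely many derivatives of the metric.

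In this paper that restriction is removed, and the answer turns out to depend on the fall-off. Theorem \ref{yes} gives a conserved vector current which, like Wu's, depends only on $g$ and $\xi$, and whose charge is the ADM energy on every asymptotically Schwarzschild slice. It is not a smooth function of the curvature at zero, so the theorems above leave room for it. Theorem \ref{no}, our main result, shows that for general $O(1/r)$ fall-off no local covariant density of any kind has the ADM energy as its total. To our knowledge this is the first proof of non-localizability with no regularity hypothesis on the dependence on the metric.

The current of Theorem \ref{yes} adapts the curvature formula of Ashtekar and Hansen \cite{AH}. Its position vector is read off from curvature invariants, as in the intrinsic description of the Schwarzschild metric by Ferrando and S\'aez \cite{FS}. Theorem \ref{no} is proved by cutting and pasting exact solutions. These are built by gluing, which goes back to Corvino \cite{Corvino}; ends with flat regions are due to Carlotto and Schoen \cite{CS}. We use the Bogovski\u{\i} operator method of Mao, Oh and Tao \cite{MOT}, and the idea of \cite{CR,MOT} that the obstructions to gluing can be cancelled by small waves. The cut-and-paste argument, and the solutions on which it operates, are new.

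Section 2 defines local densities and states the gluing tool. Sections 3 and 4 construct the solutions. The two theorems are proved in section 5, and their physical meaning is discussed in section 6. Two technical proofs are given in the appendices. Newton's constant and the speed of light are $1$, and the signature is $(-+++)$.

\section{Local densities and the constraint equation}

\subsection{Local densities}

A Riemannian metric $\gamma$ on $\mathbb{R}^3$ with scalar curvature $R(\gamma)=0$ is a time-symmetric initial datum for the vacuum equations. Let $\mathcal V$ be the set of smooth metrics of this kind with
\[
|\partial^\beta(\gamma-\delta)|\le c_\beta(1+|x|)^{-1-|\beta|}\quad\text{for all multi-indices }\beta .
\]
For an integer $k\ge0$ and $\sigma>0$, let $\mathcal V_{k,\sigma}$ be the set of $\gamma\in\mathcal V$ which also satisfy the weak-field condition
\begin{equation}
|\partial^\beta(\gamma-\delta)|\le\sigma(1+|x|)^{-1/2-|\beta|},\qquad|\beta|\le k. \label{weak}
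\end{equation}
By the \emph{flux} of a symmetric tensor $h$ through a surface we mean the integral $\oint(\partial_jh_{ij}-\partial_ih_{jj})\,dS^i$. The ADM energy $E(\gamma)$ is $1/16\pi$ times the limit of the flux of $\gamma-\delta$ through large spheres.

\begin{definition}\label{def}
A local density of range $d\ge0$ on a set $\mathcal W\subset\mathcal V$ assigns to each $\gamma\in\mathcal W$ a locally integrable function $\rho_\gamma$, subject to one condition. If, for some $d'>d$, an orientation-preserving isometry maps the $\gamma$-ball of radius $d'$ about $p$ onto the $\gamma'$-ball of radius $d'$ about $p'$, and maps $p$ to $p'$, then $\rho_\gamma(p)=\rho_{\gamma'}(p')$.
\end{definition}

Range zero means arbitrary dependence on the germ of the metric. This includes every scalar function of the curvature and its derivatives, continuous or not, that is locally integrable on the metrics considered.

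A \emph{regular exhaustion} is a sequence of bounded Lipschitz domains $D_j$ which contain balls $|x|\le\lambda_j$ with $\lambda_j\to\infty$, and whose boundaries have area $O(\lambda_j^2)$. These are the usual exhaustions for the ADM integral \cite{Bartnik}. We say that $\rho_\gamma$ has \emph{total} $E$ if $\int_{D_j}\rho_\gamma\,dV_\gamma\to E$ for every regular exhaustion. This holds, in particular, if $\rho_\gamma$ is integrable with integral $E$.

\subsection{Gluing}

The linearization of the scalar curvature at $\delta$ is $Lh=\partial_i\partial_jh_{ij}-\Delta\operatorname{tr}h$. Its integral over a domain is the flux of $h$ through the boundary.

Let $\Omega$ be a bounded connected Lipschitz domain. Fix $\omega\in C_c^\infty(\Omega)$, with $\omega\ge0$ and $\omega\not\equiv0$. For $f$ supported in $\overline\Omega$, let $\Pi f$ be the product of $\omega$ with the unique affine function for which $f-\Pi f$ is orthogonal to $1,x^1,x^2,x^3$. Thus $\Pi f=0$ exactly when these four moments of $f$ vanish. The following variant of the method of \cite{MOT} is proved in Appendix A.

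\begin{proposition}\label{glue}
Let $h_0$ be a smooth symmetric tensor near $\overline\Omega$, and let $F$ be a smooth function supported in $\overline\Omega$. If $\alpha=\|h_0\|_{C^4}+\|F\|_{H^2}$ is small enough, there are a smooth symmetric tensor $h$ and a smooth function $f$, both supported in $\overline\Omega$, such that
\begin{equation}
R(\delta+h_0+h)=R(\delta+h_0)-F-\Pi f,\qquad\|f+F\|_{H^2}\le c\,\alpha\|F\|_{H^2}. \label{gl}
\end{equation}
They can be chosen with the following properties.

(a) $f\in H^2$ depends continuously on $(h_0,F)\in C^4\times H^2$.

(b) If $(h_0,F)$ stays in a bounded subset of $C^\infty$, then $\|h\|_{H^{s+2}}\le c_s\|F\|_{H^s}$ for every integer $s\ge2$.

(c) If a given orthogonal involution preserves $\Omega,\omega,h_0$ and $F$, it preserves $h$ and $f$.
\end{proposition}

\section{Vacuum tubes with a conical exterior}

We use cylindrical coordinates $(r,\phi,z)$, and call rotation by $\pi$ about the $z$-axis the \emph{half-turn}. In this section and the next, $O(\cdot)$ is meant in every $C^k$ norm, uniformly in the remaining parameters. All our tubes coincide for $r\ge1$ with a flat cone
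\[
\kappa_\nu=e^{2\nu}dr^2+r^2d\phi^2+dz^2,\qquad\nu>0 .
\]
It is convenient to put $\tau=dz^2-\frac12\delta$. For any function $f$,
\begin{equation}
L(f\tau)=\partial_z^2f,\qquad L(f\,dz^2)=-\Delta_2f, \label{L}
\end{equation}
where $\Delta_2$ is the Laplacian of the planes $z=\text{const}$.

\subsection{Einstein--Rosen tubes}

For functions $\psi,n$ of $r$, the metric $e^{-2\psi}(e^{2n}dr^2+r^2d\phi^2)+e^{2\psi}dz^2$ has scalar curvature
\begin{equation}
R=2e^{2(\psi-n)}\left(n'/r-\psi'^2\right). \label{ER}
\end{equation}
A \emph{profile} is a smooth function $\psi(r)$ which is constant near $0$ and supported in $r<1$. Taking $n(r)=\int_0^rt\,\psi'(t)^2dt$ gives a smooth scalar-flat metric $T_\psi$ on $\mathbb{R}^3$. It is a time-symmetric slice of an Einstein--Rosen wave \cite{ER}. For $r\ge1$ it equals $\kappa_{\nu(\psi)}$, where
\[
\nu(\psi)=\int_0^\infty r\,\psi'^2dr .
\]
This number is unchanged by dilations of $r$. The metric $T_\psi$ is flat wherever $\psi$ is locally constant.

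Fix two profiles $b$ and $w$ such that
\[
\nu(b)=\nu(w)=1,\qquad\int_0^\infty rb\,dr=\int_0^\infty rw\,dr=0 .
\]
We take $b$ supported in $\frac18<r<\frac14$. We take $w$ equal to a constant $w_0\ne0$ for $r\le\frac12$, and zero for $r\ge\frac34$. For small $\epsilon>0$ define
\begin{equation}
\psi_\pm(r)=\epsilon\,b(e^{\mp\epsilon w_0}r)\pm\epsilon\,w(e^{\epsilon^2}r). \label{nest}
\end{equation}
The derivative of the first term is supported in $r<0.3$, and that of the second in $r>0.45$. Hence
\begin{equation}
\nu(\epsilon b)=\nu(\pm\epsilon w)=\epsilon^2,\qquad\nu(\psi_\pm)=2\epsilon^2. \label{nus}
\end{equation}
Substitution in the metric gives the following two identifications.
\begin{align}
r<0.45:\quad&T_{\psi_\pm}=T_{\epsilon b}&&\text{in the coordinates }(e^{\mp\epsilon w_0}r,\ \phi,\ e^{\pm\epsilon w_0}z),\label{in}\\
r>0.3:\quad&T_{\psi_\pm}=T_{\pm\epsilon w}&&\text{in the coordinates }(e^{\epsilon^2}r,\ e^{-\epsilon^2}\phi,\ z).\label{out}
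\end{align}
The second is an isometry on each angular sector. So $T_{\psi_\pm}$ contains a lengthened or shortened copy of the tube $T_{\epsilon b}$, surrounded by the fraction $e^{-\epsilon^2}$ of the curved layer of $T_{\pm\epsilon w}$.

Only the five families $\epsilon b$, $\pm\epsilon w$, $\psi_\pm$ will be used. After rescaling the parameter by $\sqrt2$ in the last two, each is a smooth family $\psi_\epsilon$ with
\begin{equation}
\nu(\psi_\epsilon)=\epsilon^2,\qquad T_{\psi_\epsilon}=\delta+4\epsilon\dot\psi\,\tau+O(\epsilon^2),\qquad\int_0^\infty r\dot\psi\,dr=0, \label{fam}
\end{equation}
where $\dot\psi=\partial_\epsilon\psi_\epsilon|_{\epsilon=0}$.

\subsection{A tube of smaller amplitude}

An Einstein--Rosen tube with exterior $\kappa_\nu$ has amplitude $\sqrt\nu$. This is too large for the far zone, where we need amplitude $\nu$. Fix a smooth function $\zeta(r)$, equal to $0$ near $r=0$ and to $1$ for $r\ge\frac34$, and put $\theta=\zeta'/r$. The integral of $\theta$ over a plane $z=\text{const}$ is $2\pi$. By (\ref{ER}), $L(2\zeta\,dr^2)=2\theta$.

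\begin{proposition}\label{thin}
Given $\Lambda>0$, for all small $\nu>0$ there is a scalar-flat metric $s_\nu$ on $|z|\le\Lambda$ which is invariant under the half-turn, equals $\kappa_\nu$ for $r\ge1$, and satisfies
\[
s_\nu=\delta+\nu\,(2\zeta\,dr^2-z^2\theta\,\tau)+O(\nu^2).
\]
\end{proposition}

\begin{proof}
Put $h_0=(e^{2\nu\zeta}-1)dr^2-\nu z^2\theta\tau$. By (\ref{L}), $R(\delta+h_0)=O(\nu^2)$, and it vanishes for $r\ge\frac34$. Apply Proposition \ref{glue} on $\Omega=\{r<1,\ |z|<\Lambda+2\}$, with an axisymmetric $\omega$ supported in $z>\Lambda$. Take for $F$ the product of $R(\delta+h_0)$ with a cutoff in $z$ which equals $1$ on $|z|\le\Lambda$. The right side of the first equation in (\ref{gl}) vanishes on $|z|\le\Lambda$, and $h=O(\nu^2)$.
\end{proof}

\subsection{Joining the two tubes}

We write $s_\nu(\cdot-z_0)$ for the translate of $s_\nu$ by $z_0$ along the axis.

\begin{proposition}\label{join}
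There is $z_0\ge12$ with the following property. Let $\Lambda\ge z_0$, let $\psi_\epsilon$ be one of the five families (\ref{fam}), and let $\nu=\epsilon^2$ be small. Then there is a scalar-flat metric $\delta+O(\epsilon)$ on $z\le z_0+\Lambda$ which equals $T_{\psi_\epsilon}$ for $z\le0$, equals $s_\nu(\cdot-z_0)$ for $z\ge z_0-1$, and equals $\kappa_\nu$ for $r\ge1$.
\end{proposition}

\begin{proof}
We first introduce a wave packet. Let $A(r,z)$ be smooth, even in $z$, and supported in $\{\frac14<r<\frac12,\ |z|<1\}$. The metric
\[
P_t=dr^2+dz^2+r^2(d\phi+tA\,dz)^2
\]
has scalar curvature $-t^2e$, where $e=\frac12r^2(\partial_rA)^2$. Normalize $A$ so that $\int e\,d^3x=1$.

Let $\chi(z)$ be a cutoff equal to $1$ for $z\le0$ and to $0$ for $z\ge1$. By the last condition in (\ref{fam}), there is a smooth radial function $\varphi$, vanishing for $r\ge1$, with $\Delta_2\varphi=\dot\psi$. Put $z_1=z_0/4$ and $z_2=3z_0/4$. For $\mu_1,\mu_2>0$ define
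\begin{align*}
\gamma_0={}&\chi\,T_{\psi_\epsilon}+(1-\chi)\,s_\nu(\cdot-z_0)+4\epsilon\chi''\varphi\,dz^2\\
&+\sum_{i=1}^2\left(P_{\epsilon\sqrt{\mu_i}}(\cdot-z_i)-\delta\right).
\end{align*}
This metric has the required form outside $\Omega=\{r<1,\ 0<z<z_0-1\}$, so $F=R(\gamma_0)$ is supported in $\overline\Omega$. By (\ref{L}), the term of order $\epsilon$ in $F$ is $4\chi''\dot\psi-4\chi''\Delta_2\varphi=0$. Thus $F=\epsilon^2F_2+O(\epsilon^3)$, with
\[
F_2=F_*-\theta\,y''-\sum_{i=1}^2\mu_i\,e(\cdot-z_i),\qquad y(z)=(1-\chi)(z-z_0)^2 .
\]
Here $F_*$ does not depend on $z_0$, $\Lambda$ or $\mu_i$, and $F_*-\theta y''$ vanishes outside $0\le z\le1$. Integration by parts gives
\[
\int_0^1y''dz=2(1-z_0),\qquad\int_0^1zy''dz=1-z_0^2 .
\]
Therefore, with constants $c_0,c_1$ that do not depend on $z_0$, $\Lambda$ or $\mu_i$,
\begin{equation}
\begin{aligned}
\int F_2\,d^3x&=4\pi z_0+c_0-\mu_1-\mu_2,\\
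\int zF_2\,d^3x&=2\pi z_0^2+c_1-\mu_1z_1-\mu_2z_2 .
\end{aligned}\label{mom}
\end{equation}
The right sides form an invertible affine map of $\mu=(\mu_1,\mu_2)$. Its zero $\mu^*$ satisfies $\mu_i^*=2\pi z_0+O(1)$ as $z_0\to\infty$. Fix $z_0$ so large that $\mu_1^*,\mu_2^*>0$ for all five families.

Now let $\mu$ range over a closed disc about $\mu^*$ in the positive quadrant. Apply Proposition \ref{glue} with $h_0=\gamma_0-\delta$ and an axisymmetric $\omega$. It gives $f=-\epsilon^2F_2+O(\epsilon^3)$ in $H^2$. So the map
\[
\mu\longmapsto-\epsilon^{-2}\left(\int f\,d^3x,\ \int zf\,d^3x\right)
\]
is continuous and lies within $O(\epsilon)$ of (\ref{mom}). By Brouwer's theorem it has a zero when $\epsilon$ is small. The other two moments of $f$ vanish by half-turn symmetry. Hence $\Pi f=0$ and $R(\gamma_0+h)=0$.
\end{proof}

\section{Asymptotically flat ends}

From now on $z_0$ is fixed, and we put
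\[
a=z_0+5,\qquad\Lambda=8a,\qquad\mathcal I=[z_0+1,\,z_0+4].
\]

\subsection{Collars and their fillings}

For $\ell\in\mathcal I$ and small $\nu$, define the \emph{collar} $G_{\nu,\ell}$ on $2\le|x|\le8a$ as follows. It is $s_\nu(\cdot-\ell)$ for $z\ge1$, the image of this under $x\mapsto-x$ for $z\le-1$, and $\kappa_\nu$ for $r\ge1$. These definitions agree on overlaps. The collar is scalar-flat and invariant under $x\mapsto-x$, and
\[
G_{\nu,\ell}=\delta+\nu Y_\ell+O(\nu^2),\qquad Y_\ell=2\zeta\,dr^2-(|z|-\ell)^2\theta\,\tau .
\]
As a distribution on $\mathbb{R}^3$, $LY_\ell$ is $4\ell\theta$ times the Dirac measure of the plane $z=0$. Hence
\begin{equation}
\text{the flux of $Y_\ell$ through any sphere $|x|=\text{const}\ge2$ is }8\pi\ell. \label{flux}
\end{equation}
Changing $\ell$ only slides the two tubes along a flat cone, and yet it changes the flux.

Let $\psi$ belong to one of the five families, and let $\nu=\nu(\psi)$. Translate the metric of Proposition \ref{join} upward by $\ell-z_0$, restrict it to $z\ge0$, and extend it to $z\le0$ by $x\mapsto-x$. The result is a smooth scalar-flat metric $W_{\psi,\ell}=\delta+O(\sqrt\nu)$ on the ball $|x|\le4a$, with
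\begin{equation}
W_{\psi,\ell}=T_\psi\ \text{ for }|z|\le\ell-z_0,\qquad W_{\psi,\ell}=G_{\nu,\ell}\ \text{ for }|x|\ge a. \label{fill}
\end{equation}
We call it a \emph{filling} of the collar. Changing $\ell$ changes the length of its Einstein--Rosen section and translates the two remaining pieces rigidly.

\subsection{Continuing a collar to infinity}

\begin{proposition}\label{end}
Let $\ell\in[z_0+2,z_0+3]$, let $\nu>0$ be small, and put $\nu_j=8^{-j}\nu$. There are numbers $\ell_j\in\mathcal I$, with $\ell_0=\ell$, and a smooth scalar-flat metric $\Gamma_{\nu,\ell}$ on $|x|\ge a$, whose components satisfy
\begin{gather}
\Gamma_{\nu,\ell}(x)=G_{\nu_j,\ell_j}(x/8^j)\quad\text{for }a\le|x|/8^j\le4a,\quad j=0,1,2,\dots,\label{shells}\\
|\partial^\beta(\Gamma_{\nu,\ell}-\delta)|\le c_\beta\,\nu\,|x|^{-1-|\beta|}.\label{decay}
\end{gather}
Its ADM energy is $\frac12\nu\ell+O(\nu^2)$.
\end{proposition}

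\begin{proof}
Let $\ell$ be any point of $\mathcal I$ at distance at least $\frac12$ from the endpoints. Let $\chi$ be a cutoff in $|x|$, equal to $1$ for $|x|\le5a$ and to $0$ for $|x|\ge7a$. For $\ell'\in\mathcal I$ put
\[
\gamma_0(x)=\chi\,G_{\nu,\ell}(x)+(1-\chi)\,G_{\nu/8,\ell'}(x/8),\qquad a\le|x|\le32a .
\]
Then $F=R(\gamma_0)=O(\nu)$ is supported in $\Omega=\{4a<|x|<8a\}$. Replacing $h(x)$ by $h(x/8)$ multiplies its flux by $8$. So (\ref{flux}) gives
\[
\int F\,d^3x=8\pi\nu(\ell'-\ell)+O(\nu^2).
\]
Apply Proposition \ref{glue} with an even $\omega$. The function $f$ is even, so its first moments vanish. Its integral is continuous in $\ell'$ and equals $-8\pi\nu(\ell'-\ell)+O(\nu^2)$. It therefore vanishes for some $\ell'$ with $|\ell'-\ell|\le c\nu$. For this value we obtain a scalar-flat metric $\delta+O(\nu)$ which joins the two collars.

Repeat this step with $(\nu_j,\ell_j)$ in place of $(\nu,\ell)$, and dilate the result by $8^j$. The constants do not depend on $j$, and $|\ell_{j+1}-\ell_j|\le c\nu_j$. For small $\nu$ the sum of these increments is less than $\frac12$. So the construction continues for all $j$, and $\ell_j\to\ell_\infty=\ell+O(\nu)$. This proves (\ref{shells}) and (\ref{decay}). The flux of $\Gamma_{\nu,\ell}-\delta$ through $|x|=2a\cdot8^j$ is $8^j(8\pi\nu_j\ell_j+O(\nu_j^2))$, which tends to $8\pi\nu\ell_\infty$.
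\end{proof}

\section{The localization problem revisited}

\subsection{A covariant current with the correct charge}

Consider first the Schwarzschild metric of mass $m>0$ and area radius $\varrho$. Its Weyl tensor satisfies $C_{abcd}C^{abcd}=48m^2/\varrho^6$. The position vector $\varrho\,\partial_\varrho$ can therefore be recovered from this scalar and its gradient. We extend this observation to an arbitrary smooth spacetime $(M,g)$ with a smooth timelike vector field $\xi$.

Let $|\cdot|$ be the norm of the Riemannian metric $g_{ab}-2\xi_a\xi_b/(\xi^c\xi_c)$. Put
\begin{gather*}
I=\tfrac1{48}C_{abcd}C^{abcd},\qquad v^a=\nabla^aI,\qquad H=v^av_a,\\
Z=H^2+\left(|v|^2+|I|^{5/2}\right)|C|^2|I|^{3/2}.
\end{gather*}
Where $I\ne0$ we have $Z>0$, and we define
\begin{gather}
X^a=-\frac{6IH}{Z}\,v^a,\notag\\
U^{ab}=\frac1{12\pi}\left[C^{ab}{}_{cd}\,\xi^cX^d+|I|^{1/2}(\xi^aX^b-\xi^bX^a)\right],\qquad J^a=\nabla_bU^{ab}. \label{J}
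\end{gather}
Where $I=0$ we put $U=0$ and $J=0$. The sign of the curvature is such that round spheres are positively curved. The vector $J$ depends on four derivatives of $g$ and one of $\xi$, and contains no coordinates, background or constant length.

We call an end of a spacelike hypersurface $\Sigma$ \emph{asymptotically Schwarzschild} if it is given by $x^0=0$, $|x|$ large, in coordinates such that along $\Sigma$
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\frac{2m}{\varrho}(\eta_{\mu\nu}+2u_\mu u_\nu)+o_3(|x|^{-1}),\qquad\varrho^2=x^\mu x_\mu+(u_\mu x^\mu)^2. \label{AS}
\end{equation}
Here $m>0$, $u$ is a constant future unit vector, and indices are lowered with $\eta$. The symbol $o_3$ means that all spacetime derivatives of order $i\le3$ are $o(|x|^{-1-i})$. The ADM four-momentum is then $P^\mu=mu^\mu$. Boosted Kerr ends are examples.

\begin{theorem}\label{yes}
(i) The tensor $U$ is continuous, and of class $W^{1,1}_{\rm loc}$ on $M$ and on every smooth hypersurface. The vector field $J$ is locally integrable, and $\nabla_aJ^a=0$ in the sense of distributions.

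(ii) Let $\Sigma$ be the union of a compact set and an asymptotically Schwarzschild end, with future unit normal $n$. Suppose that $\xi$ tends along $\Sigma$ to a constant timelike vector $\xi_\infty$. Then $\rho=-n_aJ^a$ has total $-P_\mu\xi_\infty^\mu$. For $\xi_\infty=\partial_0$ this is the ADM energy.
\end{theorem}

\begin{proof}
The regularity of $U$ is proved in Appendix B, where it is also shown that its weak derivatives vanish almost everywhere on $I=0$. So $J$ is the weak divergence of $U$, and it is conserved because $U$ is antisymmetric. In the same way $\rho$ is the weak divergence on $\Sigma$ of $-n_aU^{ab}$. The divergence theorem holds for continuous $W^{1,1}$ fields, so it remains to compute the boundary integral.

Let $\mathbf e$ be the gradient of $\varrho$ with respect to $\eta$. By (\ref{AS}), $C$ and $\nabla C$ agree with their linearized Schwarzschild values up to $o(|x|^{-3})$ and $o(|x|^{-4})$. Hence
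\begin{gather*}
I=m^2\varrho^{-6}(1+o(1)),\qquad v=-6m^2\varrho^{-7}(\mathbf e+o(1)),\\
H=36m^4\varrho^{-14}(1+o(1)).
\end{gather*}
The second term of $Z$ is $O(\varrho^{-29})$. So $Z=H^2(1+o(1))$ and $X=\varrho\,(\mathbf e+o(1))$.

Write $(\xi\wedge X)^{ab}=\xi^aX^b-\xi^bX^a$. At leading order, $C^{ab}{}_{cd}\xi^c\mathbf e^d$ equals $2m\varrho^{-3}\,\xi\wedge\mathbf e$ if $\xi$ is parallel to $u$. It equals $-m\varrho^{-3}\,\xi\wedge\mathbf e$ if $\xi$ is orthogonal to $u$. In (\ref{J}) the orthogonal part of $\xi$ therefore cancels, and
\[
U=\frac{-P_\mu\xi^\mu_\infty}{4\pi\varrho^2}\;u\wedge\mathbf e+o(|x|^{-2}).
\]
The leading term is the Coulomb field, in Minkowski space, of a charge moving with velocity $u$. By Gauss's law its integral over the boundary of any domain containing the charge is $-P_\mu\xi_\infty^\mu$. The remainder contributes $o(1)$ along a regular exhaustion.
\end{proof}

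\begin{example}\label{ex}
Let $\gamma\in\mathcal V$, and let $g$ be its vacuum development with zero second fundamental form. Let $\xi$ be the unit tangent field of the geodesics normal to the initial slice. By local uniqueness for the Einstein equations \cite{CBG}, the germ of $(g,\xi)$ at a point of the slice is determined up to isometry by the germ of $\gamma$. So $-n_aJ^a$ is a local density of range zero.

Suppose that $\gamma=(1+2m/|x|)\delta+o_3(|x|^{-1})$ with $m>0$. Near infinity use zero shift and the lapse $N=1-m/|x|$. On the slice the odd time derivatives of the metric vanish, and $\partial_t^2\gamma=2N(\nabla^2N-N\,{\rm Ric})$. This is $o(|x|^{-3})$, and its gradient is $o(|x|^{-4})$. Thus (\ref{AS}) holds, and the density has total $E(\gamma)=m$.
\end{example}

\subsection{Non-localizability for general fall-off}

We now show that the remainder $o(|x|^{-1})$ in Example \ref{ex} cannot be replaced by $O(|x|^{-1})$, whatever density is used.

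\begin{theorem}\label{no}
Let $k\ge0$, $\sigma>0$ and $d\ge0$ be arbitrary. There is no local density of range $d$ on $\mathcal V_{k,\sigma}$ which has total $E(\gamma)$ for every $\gamma\in\mathcal V_{k,\sigma}$.
\end{theorem}

\begin{proof}
Suppose that $\rho$ is such a density. The function $\rho_\delta$ is constant and has total zero, so it vanishes. Hence $\rho_\gamma(p)=0$ whenever a ball of radius greater than $d$ about $p$ is Euclidean.

Fix a small $\nu>0$. Take the ends $\Gamma_{\nu,z_0+2}$ and $\Gamma_{\nu,z_0+3}$, and denote their sequences by $\ell_j$ and $\ell_j'$. Complete them with the fillings of profile $\sqrt\nu\,b$. We obtain two metrics $\gamma,\gamma'\in\mathcal V$ with
\begin{equation}
E(\gamma')-E(\gamma)=\tfrac12\nu+O(\nu^2)\ne0. \label{diff}
\end{equation}
For $\ell\in\mathcal I$ define the cylinder
\[
D_\ell=\{r<2a,\ |z|<\ell+a\}.
\]
Its boundary lies in $a+1\le|x|\le3a$. The sequences $8^jD_{\ell_j}$ and $8^jD_{\ell_j'}$ are regular exhaustions. We shall prove that for all large $j$
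\begin{equation}
\int_{8^jD_{\ell_j}}\rho_\gamma\,dV_\gamma=\int_{8^jD_{\ell'_j}}\rho_{\gamma'}\,dV_{\gamma'}. \label{same}
\end{equation}
In the limit $j\to\infty$ this contradicts (\ref{diff}).

\emph{Step 1. Comparison metrics.} Put $\lambda=8^j$ and $\epsilon=\sqrt{\nu/\lambda}$. We use $\lambda$ as the unit of length and $x/\lambda$ as the coordinate. The density is then multiplied by $\lambda^3$, its integrals are unchanged, and its range becomes $d/\lambda$. We take $j$ so large that this range is less than $1/100$. In these units we need the following metrics.

(A) The filling $W_{\psi,\ell}$ continued by the end $\Gamma_{\nu(\psi),\ell}$, for $\psi\in\{\epsilon b,\pm\epsilon w,\psi_\pm\}$ and $\ell\in\{z_0+2,z_0+3\}$.

(B) The metrics obtained from $\gamma$ and $\gamma'$ by replacing the part $|x|\le a$ with $W_{\epsilon b,\ell_j}$ and $W_{\epsilon b,\ell_j'}$ respectively. They are smooth and scalar-flat by (\ref{fill}) and (\ref{shells}).

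In the original units, each of these metrics satisfies
\[
|\partial^\beta(\,\cdot-\delta)|\le
\begin{cases}
c_\beta\sqrt\nu\,\lambda^{-1/2-|\beta|},&|x|\le4a\lambda,\\
c_\beta\,\nu\,|x|^{-1-|\beta|},&|x|\ge4a\lambda .
\end{cases}
\]
The constants do not depend on $j$. So for small $\nu$ all of them, as well as $\gamma$ and $\gamma'$, belong to $\mathcal V_{k,\sigma}$.

\emph{Step 2. Exchanging fillings.} Suppose that two of these metrics agree on $|x|\ge a$. They have the same ADM energy, and their densities agree outside $D_\ell$. Since the totals are equal, the integrals of the densities over $D_\ell$ are equal.

\emph{Step 3. Changing the length.} Let $\Phi(\psi,\ell)$ be the integral of the density over $D_\ell$, for a metric in $\mathcal V_{k,\sigma}$ which equals $W_{\psi,\ell}$ on $|x|\le4a$. By locality it does not depend on the continuation.

On the part $|z|\le\ell-z_0-\frac12$ of $D_\ell$, the density sees only the tube $T_\psi$. By the symmetries of the tube, it is there a function of $r$ alone, independent of $\ell$. Let $q(\psi)$ be its integral over $r<2a$, per unit of $z$, with the volume element of $T_\psi$. When $\ell$ changes, the other two parts of $D_\ell$ are translated together with their neighbourhoods. Therefore
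\begin{equation}
\Phi(\psi,\ell')-\Phi(\psi,\ell)=2(\ell'-\ell)\,q(\psi). \label{len}
\end{equation}
If $\nu(\psi)=\nu(\tilde\psi)$, the metrics (A) for these two profiles have the same end. Step 2 then gives $\Phi(\psi,\ell)=\Phi(\tilde\psi,\ell)$ for both $\ell=z_0+2$ and $\ell=z_0+3$. By (\ref{len}), $q(\psi)=q(\tilde\psi)$. With (\ref{nus}) we obtain
\begin{equation}
q(\epsilon w)=q(-\epsilon w),\qquad q(\psi_+)=q(\psi_-). \label{eq}
\end{equation}

\emph{Step 4. Nesting the tubes.} The density of $T_{\psi_\pm}$ vanishes except near its two curved layers. Near the inner layer it is given by the isometry (\ref{in}), and near the outer layer by the local isometry (\ref{out}). Both preserve orientation. The first multiplies intervals of $z$ by $e^{\pm\epsilon w_0}$, and the second multiplies intervals of $\phi$ by $e^{-\epsilon^2}$. Hence
\begin{equation}
q(\psi_\pm)=e^{\pm\epsilon w_0}\,q(\epsilon b)+e^{-\epsilon^2}q(\pm\epsilon w). \label{red}
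\end{equation}
Subtract these two equations and use (\ref{eq}). The result is
\[
(e^{\epsilon w_0}-e^{-\epsilon w_0})\,q(\epsilon b)=0 .
\]
Since $w_0\ne0$, it follows that $q(\epsilon b)=0$.

\emph{Step 5. Conclusion.} Apply Step 2 to $\gamma$, $\gamma'$ and the metrics (B). It shows that the two sides of (\ref{same}) are $\Phi(\epsilon b,\ell_j)$ and $\Phi(\epsilon b,\ell_j')$. They are equal by (\ref{len}), because $q(\epsilon b)=0$.
\end{proof}

\begin{corollary}\label{cor}
Let $J^a[g,\xi]$ and $U^{ab}[g,\xi]=-U^{ba}[g,\xi]$ be determined covariantly, but otherwise arbitrarily, by the germs of the metric and of a timelike vector field. Consider the vacuum developments of the data in $\mathcal V_{k,\sigma}$, with $\xi$ as in Example \ref{ex}.

(i) It is impossible that $-n_aJ^a$ has the ADM energy as its total for all of them.

(ii) It is impossible that the surface integrals of $U$ converge to the ADM energy along every regular exhaustion, for all of them.
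\end{corollary}

\begin{proof}
As in Example \ref{ex}, $-n_aJ^a$ is determined by the germ of the initial metric. If it is locally integrable, it is a local density of range zero. So (i) follows from Theorem \ref{no}.

For (ii), the vector $-n_aU^{ab}$ is also determined by that germ. It vanishes where the metric is locally flat, since it is there invariant under all rotations. Take $\gamma$ and $\gamma'$ from the proof of Theorem \ref{no}. The lateral faces of $8^jD_{\ell_j}$ and $8^jD_{\ell_j'}$ lie in flat regions and contribute nothing. By (\ref{shells}), corresponding top and bottom faces have isometric neighbourhoods. The two surface integrals are therefore equal for every $j$, although the energies differ.
\end{proof}

\begin{remark}
The corollary applies to the currents of \cite{Wu,Komar,IW}, and to all their modifications by covariant superpotentials built from $g$ and $\xi$. It also applies in the presence of matter, provided that the vacuum solutions remain solutions when the matter fields vanish.
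\end{remark}

\section{General covariance, the equivalence principle and non-localizability}

\subsection{General covariance}

Two properties of a current have to be kept apart: that it is a vector field, and that its charge is the energy. Wu's theorem establishes the first for Noether's currents. Theorem \ref{yes} achieves both when the Coulomb field of the mass dominates at infinity, because the curvature there determines a rest frame and a position vector. Corollary \ref{cor} shows that no current built from $g$ and $\xi$ achieves both for general asymptotically flat fields. Some further structure, such as the coordinates implicit in a pseudotensor, is then indispensable.

The scope of the two results should be noted. The current (\ref{J}) is not unique, its density is not asserted to be positive, and it is in general only locally integrable near $I=0$. Theorem \ref{no} concerns densities whose total is obtained along all regular exhaustions, which includes all integrable densities. It does not address a conditionally convergent integral summed over round spheres only. Nor does it exclude densities of unbounded range, such as those obtained by solving an elliptic equation on the slice.

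\subsection{The equivalence principle}

The traditional argument for non-localizability is that the connection can be made to vanish at a point. As Curiel \cite{Curiel} emphasizes, this says nothing about expressions containing the curvature. Theorem \ref{yes} shows that such expressions can succeed on a large class of spacetimes.

The obstruction found here is contained in (\ref{red}). The energy of a cylindrical wave per unit exterior length is fixed by its deficit angle, and equals $(1-e^{-\nu})/4$ \cite{AV}. A local density must weight an inner tube by its proper length. A surrounding layer can stretch or shrink that length, by the factor $e^{\pm\epsilon w_0}$, while producing the same deficit angle in both cases. The inner tube cannot detect the layer, so the only consistent local energy for it is zero. Its energy would then have to be assigned to the far zone. Proposition \ref{end} prevents this, since it gives ends of different energy that differ, near a sequence of enclosing surfaces, only in the length of a flat region.

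\appendix

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{glue}]
We use the following theorem of Costabel and McIntosh \cite[Section 3]{CM}. Let $\Omega_i$ be bounded and star-shaped with respect to a ball, and let $\omega_i$ be a smooth function of integral $1$ supported in that ball. Then Bogovski\u{\i}'s operator $\mathcal B_i$ is a pseudodifferential operator of order $-1$. It preserves support in $\overline{\Omega_i}$, and $\operatorname{div}\mathcal B_if=f-\omega_i\int f$.

Cover $\overline\Omega$ by finitely many open sets whose intersections $\Omega_i$ with $\Omega$ are of this kind, and let $\chi_i$ be a subordinate partition of unity. Since $\Omega$ is connected, there are vector fields $V_i\in C_c^\infty(\Omega)$ with $\operatorname{div}V_i=\omega_i-\omega_1$. The operator
\[
\mathcal Bf=\sum_i\left(\mathcal B_i(\chi_if)+V_i\int\chi_if\right)
\]
has order $-1$, preserves support in $\overline\Omega$, and satisfies $\operatorname{div}\mathcal Bf=f-\omega_1\int f$.

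Put $V=\mathcal B(f-\Pi f)$. Then $\operatorname{div}V=f-\Pi f$, and $\int V^i=-\int x^i(f-\Pi f)=0$. Let $K_{ij}$ be the symmetric part of $(\mathcal BV^i)^j$, and set $Sf=K-\frac12(\operatorname{tr}K)\delta$. The operator $S$ has order $-2$ and preserves support in $\overline\Omega$. It satisfies
\[
LSf=\partial_i\partial_jK_{ij}=f-\Pi f .
\]
In case (c), average $S$ with its conjugate under the involution.

The scalar curvature is quasilinear, so
\[
\mathcal N(h):=R(\delta+h_0+h)-R(\delta+h_0)-Lh=\mathcal A(h_0+h)\,\partial^2h+\mathcal M(x,h,\partial h).
\]
Here $\mathcal A$ and $\mathcal M$ are smooth, $\mathcal A(0)=0$, and $\mathcal M(x,0,0)=0$. Every term of $\mathcal N$ is at least quadratic in $(h_0,h)$. Since $H^2$ is an algebra,
\[
\|\mathcal N(Sf)-\mathcal N(S\tilde f)\|_{H^2}\le c\,\alpha\|f-\tilde f\|_{H^2}
\]
on the ball $\|f\|_{H^2}\le2\|F\|_{H^2}$ of functions supported in $\overline\Omega$. For small $\alpha$ the map $f\mapsto-F-\mathcal N(Sf)$ is a contraction of this ball. Its fixed point, with $h=Sf$, satisfies (\ref{gl}), (a) and (c).

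It remains to prove smoothness and (b). The iterates $f_0=0$, $f_{n+1}=-F-\mathcal N(Sf_n)$ are smooth. Suppose that $\|f_n\|_{H^s}\le c_s\|F\|_{H^s}$ for all $n$, which is true for $s=2$. Let $|\beta|=s+1$. The operator $\partial^2S$ has order zero, so its commutator with $\partial^\beta$ has order $s$. Together with the product and composition estimates in Sobolev spaces, this gives
\[
\left\|\partial^\beta\mathcal N(Sf_n)-\mathcal A(h_0+Sf_n)\,\partial^2S\,\partial^\beta f_n\right\|_{L^2}\le c_s\|f_n\|_{H^s}.
\]
The coefficient $\mathcal A(h_0+Sf_n)$ is bounded by $c\alpha$, and $\partial^2S$ is bounded on $L^2$. Hence, under a smallness condition on $\alpha$ that does not depend on $s$,
\[
\|\partial^\beta f_{n+1}\|_{L^2}\le\tfrac12\|\partial^\beta f_n\|_{L^2}+c_s\|F\|_{H^{s+1}} .
\]
So $\|f_n\|_{H^{s+1}}\le c_{s+1}\|F\|_{H^{s+1}}$ for all $n$. By induction these bounds hold for every $s$, and they pass to the limit $f$.
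\end{proof}

\section{Appendix}

\begin{proposition}
The tensor $U$ of (\ref{J}) is continuous. It is of class $W^{1,1}_{\rm loc}$ on $M$ and on every smooth hypersurface, and in each case its weak derivatives vanish almost everywhere on $I=0$.
\end{proposition}

\begin{proof}
Work on a compact set, in a smooth orthonormal frame whose time axis is along $\xi$. Where $I\ne0$, the components of $U/|\xi|$ are fixed smooth functions of $I$, $H$ and the components of $v$ and $C$. We treat these as independent variables $p$, subject to $0<|I|\le|C|^2$. Assign to them the scales
\[
\sigma_I=|I|,\qquad\sigma_H=Z^{1/2},\qquad\sigma_v=(|v|^2+|I|^{5/2})^{1/2},\qquad\sigma_C=|C| .
\]
Then $|p|\le\sigma_p$ and $|I|^{5/2}\le c\,\sigma_p$ for each variable $p$.

The numerator $ZU$ is bounded by $c\,\sigma_I\sigma_H\sigma_v\sigma_C$, and differentiating it with respect to $p$ costs at most a factor $c/\sigma_p$ in this bound. Likewise $|\partial Z/\partial p|\le cZ/\sigma_p$. Since $Z^{1/2}\ge\sigma_v\sigma_C|I|^{3/4}$, we obtain
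\[
|U|\le c|I|^{1/4},\qquad\left|\frac{\partial U}{\partial p}\right|\le\frac{c|I|^{1/4}}{\sigma_p}\le c\,\sigma_p^{-9/10}\le c\,|p|^{-9/10}.
\]
The first bound proves that $U$ is continuous.

Along a coordinate line each $p$ is a smooth real function, and $p'=0$ almost everywhere on $p=0$. So the second bound gives
\[
|U'|\le c+c\sum_p\left|\left(|p|^{1/10}\right)'\right|\qquad\text{almost everywhere on }I\ne0 .
\]
We now use a theorem of Tarama (see \cite[Theorem A]{GG}). If $p$ is a real $C^{10}$ function on a compact interval, then $|p|^{1/10}$ is absolutely continuous, and its variation is at most $c\|p\|_{C^{10}}^{1/10}$. It follows that the integral of $|U'|$ over $I\ne0$ is bounded, uniformly over the coordinate lines.

Since $U$ is continuous and vanishes on $I=0$, it is absolutely continuous on each line, with derivative zero almost everywhere on $I=0$. Fubini's theorem gives the assertion on $M$. The same argument, using coordinate lines in a hypersurface, gives the assertion there.
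\end{proof}

\begin{thebibliography}{99}
\bibitem{Wu} Z. Wu, Pseudotensor problem of gravitational energy-momentum and Noether's theorem revisited, arXiv preprint, October 2010.
\bibitem{Komar} A. Komar, Phys. Rev. 113 (1959) 934.
\bibitem{IW} V. Iyer and R. M. Wald, Phys. Rev. D 50 (1994) 846.
\bibitem{CNC} C.-C. Chang, J. M. Nester and C.-M. Chen, Phys. Rev. Lett. 83 (1999) 1897.
\bibitem{Pitts} J. B. Pitts, Gauge-invariant localization of infinitely many gravitational energies from all possible auxiliary structures, arXiv:0902.1288.
\bibitem{AH} A. Ashtekar and R. O. Hansen, J. Math. Phys. 19 (1978) 1542.
\bibitem{Herzlich} M. Herzlich, Computing asymptotic invariants with the Ricci tensor on asymptotically flat and hyperbolic manifolds, arXiv:1503.00508.
\bibitem{AT} I. M. Anderson and C. G. Torre, Commun. Math. Phys. 176 (1996) 479; arXiv:gr-qc/9404030.
\bibitem{Torre97} C. G. Torre, Local cohomology in field theory (with applications to the Einstein equations), arXiv:hep-th/9706092.
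\bibitem{Torre93} C. G. Torre, Phys. Rev. D 48 (1993) R2373.
\bibitem{Curiel} E. Curiel, On tensorial concomitants and the non-existence of a gravitational stress-energy tensor, arXiv:0908.3322.
\bibitem{HBL} M. Hobson, W. Barker and A. Lasenby, Bessel-Hagen currents, reducibility charges, and local gravitational energy, arXiv:2610.13700.
\bibitem{FS} J. J. Ferrando and J. A. S\'aez, Class. Quantum Grav. 15 (1998) 1323.
\bibitem{Corvino} J. Corvino, Commun. Math. Phys. 214 (2000) 137.
\bibitem{CS} A. Carlotto and R. Schoen, Invent. Math. 205 (2016) 559; arXiv:1407.4766.
\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, arXiv:2308.13031.
\bibitem{CR} S. Czimek and I. Rodnianski, Obstruction-free gluing for the Einstein equations, arXiv:2210.09663.
\bibitem{Bartnik} R. Bartnik, Commun. Pure Appl. Math. 39 (1986) 661.
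\bibitem{ER} A. Einstein and N. Rosen, J. Franklin Inst. 223 (1937) 43.
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. 14 (1969) 329.
\bibitem{AV} A. Ashtekar and M. Varadarajan, Phys. Rev. D 50 (1994) 4944.
\bibitem{CM} M. Costabel and A. McIntosh, Math. Z. 265 (2010) 297; arXiv:0808.2614.
\bibitem{GG} M. Ghisi and M. Gobbino, Higher order Glaeser inequalities and optimal regularity of roots of real functions, arXiv:1107.2694.
\end{thebibliography}

\end{document}
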